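\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,booktabs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathscr{R}}

\title{Absorbing sets in coalition formation games:\\
counterexamples and a corrected characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonifacio, Inarra, and Neme (2024) state that the absorbing sets of a
coalition formation game correspond to its ``reduced forms''. We show that
this statement fails in both directions, and that two absorbing sets can
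even use exactly the same coalitions. We then amend the notion of reduced
form and give a short, self-contained proof that the amended forms are in
bijection with the absorbing sets of every game. As an application, we obtain
a corrected criterion for convergence to stability.
\end{abstract}

\section{Introduction}

In a coalition formation game, agents split into groups and each of them
cares only about the group she joins. Marriage and roommate problems are the
best-known cases. A stable coalition structure need not exist, but an
absorbing set always does. Let blocking coalitions form one at a time, leaving
their former partners single. The absorbing sets are the smallest non-empty
sets of coalition structures from which this process cannot escape.

For roommate problems, Inarra, Larrea, and Molis (2013) describe absorbing
sets through maximal stable partitions, building on Tan (1991). Bonifacio,
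Inarra, and Neme (2024), henceforth BIN, propose an extension to all games.
They define a ``reduced form'', made up of fixed coalitions, ``generalized
rings'' of coalitions, and single agents. Their main result, Theorem~1,
asserts that absorbing sets and reduced forms generate each
other.\footnote{Definitions and statement numbers attributed to BIN are those
of arXiv:2009.11689, in the version bearing the title given in the references.
We have not compared it with the typeset journal text.}

That theorem is false as stated, so we cannot offer a simpler proof of it.
We refute it and prove a corrected version instead. The first difficulty is
already visible in the marriage problem of Table~\ref{tab}, where $12$ stands
for the coalition $\{1,2\}$.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
$\mathbf 1$ & $\mathbf 2$ & $\mathbf 3$ & $\mathbf 4$\\
\midrule
$12$ & $23$ & $34$ & $14$\\
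$14$ & $12$ & $23$ & $34$\\
$1$ & $2$ & $3$ & $4$\\
\bottomrule
\end{tabular}
\caption{A 4-agent game. Columns list permissible coalitions, best first.}
\label{tab}
\end{table}

\noindent This game has two absorbing sets, given by the stable structures
$\{12,34\}$ and $\{14,23\}$. It has a third reduced form, in which everybody
is single. The reason is that BIN test whether a collection can be enlarged by
adding \emph{one} element at a time. No couple is safe on its own here,
although $12$ and $34$ are safe together.

The second difficulty is deeper. Several coalitions may circulate in a ring
at the same time, and their relative position may matter forever. We exhibit
an absorbing set that no reduced form generates. We also exhibit a game with
one reduced form and two absorbing sets, in which exactly the same coalitions
appear.

These examples suggest two amendments. Each ring should be ``marked'' with one
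configuration of its coalitions, and maximality should be tested against
whole collections. With these changes we obtain a bijection for every game.
The proof rests on one observation: if a coalition blocks a structure, it
still blocks after some coalitions of that structure are dissolved. It is
therefore enough to follow the deviations that displace an existing coalition.

The shape of our characterization, with components that protect one another,
is due to BIN, and the use of maximality goes back to Inarra, Larrea, and
Molis (2013). The two ways of testing maximality parallel the complete and
preferred extensions of Dung (1995). Hoefer and Wagner (2014) study games with
correlated preferences by moving tokens between coalitions, and use the fact
that additional tokens only restrict the available moves. We use the same
idea for arbitrary strict preferences. None of our proofs relies on a result
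from these papers.

The paper proceeds as follows. Section~\ref{prelim} gives the model and the
statement of BIN. Section~\ref{counter} contains the counterexamples, and
Section~\ref{char} the corrected characterization. Section~\ref{conv} applies
it to convergence to stability, and Section~\ref{final} concludes.
Appendix~\ref{appA} analyzes the games behind the counterexamples, and
Appendix~\ref{appB} proves the characterization.

\section{Preliminaries}\label{prelim}

A \emph{game} consists of a finite set $N$ of agents and, for each $i\in N$, a
strict linear order $\succ_i$ on the subsets of $N$ that contain $i$. Let $\K$
be the set of non-singleton \emph{permissible} coalitions, that is, those $C$
with $C\succ_i\{i\}$ for all $i\in C$. Two coalitions \emph{meet} if they
share an agent. For $C,C'\in\K$, we write $C\succ C'$ if they meet and all
their common agents prefer $C$. We say that $C'$ \emph{impedes} $C$ if some
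common agent prefers $C'$. A \emph{ring} is a cyclic sequence of at least
three coalitions of $\K$, each preferred under $\succ$ to its predecessor.

We record a \emph{(coalition) structure} by its non-singleton coalitions. Thus
the set $\Pi$ of structures consists of all sets of pairwise disjoint members
of $\K$, and $\emptyset$ is the structure in which everybody is single. A
structure $\pi$ impedes $C$ if one of its coalitions does. A coalition
$C\in\K\setminus\pi$ \emph{blocks} $\pi$ if $\pi$ does not impede it. In that
case the structure
\[
\pi^C=\{C\}\cup\{C'\in\pi: C'\cap C=\emptyset\}
\]
\emph{dominates} $\pi$. If $C$ blocks $\pi$ and meets one of its coalitions,
then $C$ \emph{breaks} $\pi$, and we call the step from $\pi$ to $\pi^C$ a
\emph{break}. Notice that a break never increases $|\pi|$. A structure is
\emph{stable} if no coalition blocks it.

\begin{definition}
A subset of $\Pi$ is \textbf{closed} if it contains every structure that
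dominates one of its members. An \textbf{absorbing set} is a minimal non-empty
closed set. It is \textbf{trivial} if it consists of one (stable) structure.
\end{definition}

\noindent Equivalently, an absorbing set is a non-empty closed set whose
members can all be reached from one another, as in Definition~1 of BIN.

We now recall the notions of BIN. A \emph{maximal set} of $\B\subseteq\K$ is a
structure that is maximal under inclusion among those contained in $\B$. A
\emph{fixed component} is a set $\{C\}$ with $C\in\K$. A \emph{generalized
ring} is a non-empty set $\B\subseteq\K$ such that:
\begin{enumerate}[(G1)]
\item any two distinct members of $\B$ are related, in both directions, by the
transitive closure of $\succ$, and
\item each maximal set of $\B$ is broken by a member of $\B$.
\end{enumerate}
It is \emph{compact} if each break in (G2) displaces exactly one coalition.

A \emph{complete collection} $\R$ consists of generalized rings and fixed
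components on disjoint sets of agents, together with the set $\mathcal S$ of
the remaining agents. A generalized ring or fixed component $\B$ is
\emph{protected} by $\R$ if every coalition outside $\B$ that breaks a maximal
set of $\B$ is impeded by a generalized ring or fixed component of $\R$. Here
$\{C'\}$ impedes $C$ when $C'$ does.\footnote{BIN also define when a
generalized ring impedes an outside coalition. That clause plays no role
below, because in our counterexamples any generalized ring is the whole of
$\K$.}

\begin{definition}[BIN]\label{rf}
A complete collection $\R$ is a \textbf{reduced form} if:
\begin{enumerate}[(i)]
\item it protects all of its generalized rings and fixed components, and
\item it protects no generalized ring or fixed component whose agents all lie
in $\mathcal S$.
\end{enumerate}
\end{definition}

An \emph{$\R$-coalition structure} consists of the coalition of each fixed
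component, a maximal set of each compact generalized ring, and one coalition
of each non-compact one. The set \emph{generated} by $\R$ consists of such a
structure and all the structures reached from it by domination. Theorem~1 of
BIN, as made precise in their Appendix~B, asserts that this set is independent
of the structure chosen, and that this construction is a bijection from
reduced forms to absorbing sets.

\section{Reduced forms do not characterize absorbing sets}\label{counter}

In this section we introduce a family of games whose absorbing sets and
reduced forms can be listed by hand. Three of its members give the
counterexamples.

\subsection{Circular games}

Let $m\geq4$, and let $D$ be a non-empty set of residues modulo $m$ such that
\[
D=-D,\qquad 1\notin D,\qquad (D+D)\cap D=\emptyset .
\]
The last condition implies $0\notin D$.

\begin{definition}
The agents of the \textbf{circular game} $\Gamma(m,D)$ are the ordered pairs
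$(x,y)$ of residues with $y-x\notin D\cup\{0,1\}$. Let $C_x$ be the set of
agents having $x$ as a coordinate. Agent $(x,y)$ ranks $C_x$ first, $C_y$
second, and being single third. Her other coalitions follow in any order.
\end{definition}

\noindent The effect is that $C_0,\dots,C_{m-1}$ form a ring, and that $D$
lists the distances at which two of them can coexist. A \emph{pair of
difference $d$} is a set $\{C_x,C_{x+d}\}$ with $d\in D$. It is also a pair of
difference $-d$.

\begin{proposition}\label{circ}
In $\Gamma(m,D)$ we have $\K=\{C_0,\dots,C_{m-1}\}$, and the following hold.
\begin{enumerate}[(i)]
\item Absorbing sets contain only pairs. The structures dominating a pair are
obtained by increasing one of its two indices by $1$, whenever the result is
again a pair.
\item If some pair is stable, there is no generalized ring. The reduced forms
are then the stable pairs, each viewed as two fixed components, and the
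collection $\R_0$ in which all agents lie in $\mathcal S$.
\item If no pair is stable, $\K$ is a compact generalized ring and $\{\K\}$ is
the only reduced form.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{appA}. By (i), a pair of difference $d$ is
stable exactly when neither $d-1$ nor $d+1$ is in $D$. Notice also that $\R_0$
generates all of $\Pi$, since every structure can be built from $\emptyset$
one coalition at a time. By (i), $\Pi$ is not an absorbing set.

\subsection{The counterexamples}

\begin{example}\label{ex1}
Take $m=4$ and $D=\{2\}$. Up to the names of the agents, this is the game in
Table~\ref{tab}. Both pairs are stable, so there are two absorbing sets and
three reduced forms. The reduced form $\R_0$ generates no absorbing
set.\footnote{Excluding $\R_0$ by convention would not help. Add two agents
who accept only each other. Their coalition, with $\mathcal S=\{1,2,3,4\}$,
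is a reduced form that fails in the same way.}\hfill$\Diamond$
\end{example}

\begin{example}\label{ex2}
Take $m=11$ and $D=\{\pm2,\pm5\}$, so that $D+D=\{0,\pm1,\pm3,\pm4\}$. The
pairs of difference $2$ are stable. The pair $\pi_x=\{C_x,C_{x+5}\}$ is
dominated only by $\{C_x,C_{x+6}\}=\pi_{x+6}$. Since $6$ is prime to $11$, the
eleven pairs $\pi_x$ form an absorbing set. By Proposition~\ref{circ}\,(ii),
each reduced form generates either a single stable pair or all of $\Pi$. None
generates this absorbing set.\hfill$\Diamond$
\end{example}

\begin{example}\label{ex3}
Take $m=15$ and $D=\{\pm2,\pm3,\pm7\}$. These are the residues congruent to
$2$ or $3$ modulo $5$, so no sum of two of them lies in $D$. Each pair is
dominated by exactly one structure:
\begin{gather*}
\{C_x,C_{x+2}\}\longrightarrow\{C_x,C_{x+3}\}\longrightarrow
\{C_{x+1},C_{x+3}\},\\
\{C_x,C_{x+7}\}\longrightarrow\{C_x,C_{x+8}\}=\{C_{x+8},C_{(x+8)+7}\}.
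\end{gather*}
The first line gives a cycle of $30$ pairs. The second gives a cycle of $15$
pairs, since $8$ is prime to $15$. These are the two absorbing sets, and each
uses all fifteen coalitions. No pair is stable, so $\{\K\}$ is the only
reduced form.\hfill$\Diamond$
\end{example}

Together, the examples prove the following result.

\begin{theorem}\label{false}
Theorem~1 of BIN is false. More precisely, there are games with:
\begin{enumerate}[(i)]
\item a reduced form that generates no absorbing set;
\item an absorbing set that is generated by no reduced form;
\item only one reduced form, but two absorbing sets in which exactly the same
coalitions appear.
\end{enumerate}
\end{theorem}

Part (iii) does not depend on the meaning of ``generates''. It shows that no
description read off from the coalitions appearing in an absorbing set can
identify that set in every game.

The examples also locate the gaps in the argument of BIN. The proof of their
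Proposition~4 assumes that a chain of blocking coalitions inside $\mathcal S$
comes to an end, whereas in Example~\ref{ex1} it cycles. Their Lemma~1 says
that overlapping rings derived from an absorbing set merge into a generalized
ring, which Example~\ref{ex2} contradicts. Their Lemma~3 says that all
$\R$-coalition structures can be reached from one another, which
Example~\ref{ex3} contradicts.

\section{A characterization of absorbing sets}\label{char}

In this section we amend the notion of reduced form and state the
characterization. We begin with the objects that replace generalized rings.

\subsection{Components}

The \emph{support} of a set $\F\subseteq\Pi$ is the set of coalitions that
appear in its members. A set of coalitions is \emph{connected} if any two of
them are joined, within the set, by a chain of coalitions each meeting the
next. A structure is \emph{reached from $\pi$ by breaks in $\B$} if it results
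from $\pi$ by zero or more breaks whose breaking coalitions lie in $\B$.

\begin{definition}
A set $\F\subseteq\Pi$ with non-empty connected support $\B$ is a
\textbf{component} if, for each $\pi\in\F$, the structures reached from $\pi$
by breaks in $\B$ are exactly the members of $\F$. It is \textbf{fixed} if
$\F=\{\{C\}\}$ for some $C\in\K$, and \textbf{cyclic} otherwise.
\end{definition}

\noindent A component is thus specified by its support and any one of its
members, which we call a \emph{mark}. BIN record only the support, and take
the relevant structures to be either all its maximal sets or all its
one-element subsets. In Examples~\ref{ex2} and~\ref{ex3} neither choice is
right. The next result shows that cyclic components are still made of rings.

\begin{proposition}\label{rings}
Let $\F$ be a component with support $\B$. All members of $\F$ have the same
positive size. If $\F$ is cyclic, it has more than one member and each
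coalition of $\B$ lies on a ring contained in $\B$.
\end{proposition}

\begin{proof}
Breaks do not increase size, and the members of $\F$ are reached from one
another. So they have a common size, which is positive because
$\B\neq\emptyset$. In particular, each break within $\F$ displaces exactly one
coalition.

Let $\F$ be cyclic and $C\in\B$. Then $\B\neq\{C\}$, so $C$ meets another
coalition of $\B$, and some member of $\F$ omits $C$. Take a sequence of
breaks in $\B$ from a member $\pi\ni C$ to one omitting $C$ and back to $\pi$.
Put a token on each coalition of $\pi$, and at each break move the token of
the displaced coalition to the new one. The sequence permutes the tokens, so
after some repetitions the token from $C$ has left $C$ and returned. Each of
its moves is to a coalition preferred under $\succ$. Since $\succ$ is
asymmetric, a shortest such closed route through $C$ is a ring.
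\end{proof}

\subsection{Marked reduced forms}

A component \emph{impedes} $C$ if every one of its members impedes $C$.

\begin{definition}
A possibly empty collection $\R$ of components, on pairwise disjoint sets of
agents, is \textbf{self-protecting} if the following holds. Whenever a
coalition $C$ outside the support of some $\F\in\R$ breaks a member of $\F$,
some component of $\R$ impedes $C$. A \textbf{base} of $\R$ is a structure
obtained by choosing one member of each component and taking the union.
\end{definition}

\noindent The only base of the empty collection is $\emptyset$. The agents in
no component play the role of $\mathcal S$.

\begin{definition}\label{mrf}
A \textbf{marked reduced form} is a collection $\R$ such that:
\begin{enumerate}[(i)]
\item $\R$ is self-protecting, and
\item no base of $\R$ is properly contained in a base of a self-protecting
collection.
\end{enumerate}
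\end{definition}

\noindent Condition (i) is the counterpart of Definition~\ref{rf}\,(i).
Condition (ii) replaces Definition~\ref{rf}\,(ii), and it takes into account
enlargements by several coalitions that are safe only together.

\subsection{The characterization result}

Given a self-protecting collection $\R$, let
\[
\A(\R)=\{\pi\in\Pi:\pi\text{ contains a base of }\R\}.
\]

\begin{theorem}\label{main}
In every coalition formation game, $\R\mapsto\A(\R)$ is a bijection from the
marked reduced forms to the absorbing sets. The bases of $\R$ are the members
of $\A(\R)$ with the fewest non-singleton coalitions.
\end{theorem}

The proof is in Appendix~\ref{appB}. The theorem describes each absorbing set
explicitly: choose a member of every component, and let the agents who are
still single form any disjoint permissible coalitions.

In Example~\ref{ex1} there are four self-protecting collections. One is empty,
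one has a single cyclic component with members $\{12\},\{23\},\{34\},\{14\}$,
and two are given by the stable pairs. Only the last two satisfy
Definition~\ref{mrf}\,(ii). In Example~\ref{ex2}, the non-trivial absorbing set
comes from the component with support $\K$ and mark $\{C_0,C_5\}$. In
Example~\ref{ex3}, both absorbing sets come from components with support $\K$,
marked by $\{C_0,C_2\}$ and $\{C_0,C_7\}$ respectively.

\section{Application: Convergence to stability}\label{conv}

A game exhibits \emph{convergence to stability} if a stable structure can be
reached by domination from every structure. Proposition~2 of BIN asserts that
a game with a stable structure has this property if and only if none of its
reduced forms has a generalized ring. Example~\ref{ex2} refutes this as well:
it has stable structures, no generalized ring, and a non-trivial absorbing
set. The corrected criterion is the following.

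\begin{corollary}\label{cor}
A game exhibits convergence to stability if and only if none of its marked
reduced forms has a cyclic component. In particular, every game without rings
exhibits convergence to stability.
\end{corollary}

\begin{proof}
Every structure leads to an absorbing set, so convergence holds exactly when
all absorbing sets are trivial. Let $\R$ be a marked reduced form. If it has a
cyclic component, it has several bases and $\A(\R)$ is non-trivial.

Otherwise $\R$ has one base $\pi$, which is contained in every member of
$\A(\R)$. A domination step ending at $\pi$ forms a coalition of $\pi$ that was
absent before, so it cannot start in $\A(\R)$. Since $\A(\R)$ is absorbing, it
equals $\{\pi\}$. The first claim now follows from Theorem~\ref{main}, and the
second from Proposition~\ref{rings}.
\end{proof}

BIN apply their criterion to common rankings, pairwise aligned bargaining
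rules, and parametric rationing rules (their Corollaries~2--4). Those
applications rest on the absence of rings, so the last sentence of
Corollary~\ref{cor} supplies the implication they need.

\section{Final remarks}\label{final}

The picture proposed by BIN survives in amended form. Every absorbing set is
determined by components that move independently and protect one another, and
the agents these components leave single may group freely. Sets of coalitions
alone, however, do not record how several coalitions are placed within one
component.

Theorem~\ref{main} is less ambitious than the statement it replaces in one
respect. A marked reduced form can be written down briefly, with a support and
a mark for each component, but checking it involves sequences of breaks. We
do not claim that this can be done efficiently. It would be useful to find
natural classes of games, beyond roommate problems, in which the marks can be
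dropped.

\appendix

\section{Absorbing sets and reduced forms of circular games}\label{appA}

This appendix first determines the domination relation of $\Gamma(m,D)$, then
its generalized rings, and finally its reduced forms.

\begin{proof}[Proof of Proposition~\ref{circ}]
The pairs $(x,x-1)$ and $(x+1,x)$ are distinct agents, and $C_x$ is the only
one of the sets $C_z$ containing both. So the $C_x$ are distinct non-singleton
coalitions, and by construction they make up $\K$. For $z\neq x$, the common
members of $C_x$ and $C_z$ are whichever of $(x,z)$ and $(z,x)$ are agents.
Hence:
\begin{itemize}
\item $C_x$ and $C_z$ are disjoint if and only if $z-x\in D$;
\item $C_x$ impedes $C_z$ if and only if $z-x\notin D\cup\{1\}$;
\item $C_z\succ C_x$ if and only if $z=x+1$.
\end{itemize}

\noindent\textbf{1. Domination.} No three coalitions are pairwise disjoint,
because $(D+D)\cap D=\emptyset$. Every smaller structure extends to a pair,
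because $D\neq\emptyset$. So the maximal sets of $\K$ are the pairs, and a
pair is reached from every structure.

A third coalition $C_z$ blocks a pair $\{C_x,C_y\}$ exactly when $z-x$ and
$z-y$ both lie in $D\cup\{1\}$. They cannot both lie in $D$, and they cannot
both equal $1$. So, up to exchanging $x$ and $y$, we have $z=x+1$ and
$z-y\in D$. Then $C_z$ displaces $C_x$ alone and yields the pair
$\{C_{x+1},C_y\}$. This proves (i).

\medskip
\noindent\textbf{2. Generalized rings.} Let $\B\subseteq\K$ be non-empty and
omit some $C_w$. Scan $C_{w-1},C_{w-2},\dots,C_{w-m+1}$ in this order, keeping
each member of $\B$ that is disjoint from those already kept. The result is a
maximal set $\mathcal M$ of $\B$. Any $C_z\in\B\setminus\mathcal M$ meets some
$C_x\in\mathcal M$ scanned before it. We have $z\neq x+1$, since $C_{x+1}$
either is $C_w$ or is scanned before $C_x$. So $C_z$ does not break
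$\mathcal M$, and $\B$ violates (G2).

The only candidate is therefore $\K$, which satisfies (G1). By Step~1, it
satisfies (G2) exactly when no pair is stable, and it is then compact.

\medskip
\noindent\textbf{3. Reduced forms.} If $\K$ is a generalized ring, it is
protected by every complete collection, since no coalition lies outside it.
It involves all agents, so $\{\K\}$ is a reduced form and is the only complete
collection containing $\K$.

In any other complete collection, the fixed components make up a structure
$\pi$. Definition~\ref{rf}\,(i) then says exactly that no coalition breaks
$\pi$. Since $C_{x+1}$ breaks $\{C_x\}$, this means that $\pi$ is a stable pair
or is empty. For a stable pair, $\mathcal S$ contains no coalition of $\K$, so
Definition~\ref{rf}\,(ii) holds. For $\pi=\emptyset$ the collection is $\R_0$,
which impedes nothing and hence protects no fixed component. So $\R_0$
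satisfies Definition~\ref{rf}\,(ii) exactly when $\K$ is not a generalized
ring. This proves (ii) and (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{appB}

The proof passes through the sets of structures that are absorbing when only
breaks are allowed. We show that the maximal ones correspond to absorbing sets
(Lemmata~\ref{closed} and~\ref{maximal}), and that each splits uniquely into
components (Lemma~\ref{split}).

A \emph{class} is a non-empty set $\F\subseteq\Pi$ such that, for each
$\pi\in\F$, the structures reached from $\pi$ by breaks in $\K$ are exactly the
members of $\F$. Distinct classes are disjoint. Since $\Pi$ is finite, some
class is reached by breaks from any structure. Since breaks do not increase
size, all members of a class have the same size. Write $\F^\uparrow$ for the
set of structures containing a member of $\F$. The members of $\F^\uparrow$ of
least size are then exactly those of $\F$. Call $\F$ \emph{maximal} if none of
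its members is properly contained in a member of a class.

\begin{lemma}\label{closed}
For each class $\F$, the set $\F^\uparrow$ is closed. A closed set that
contains one member of $\F$ contains all of $\F^\uparrow$.
\end{lemma}

\begin{proof}
Let $\pi\in\F$ and $\pi\subseteq\sigma\in\Pi$, and let $C$ block $\sigma$. Then
$C$ also blocks $\pi$. If $C$ meets no coalition of $\pi$, then
$\pi\subseteq\sigma^C$. Otherwise $C$ breaks $\pi$, so $\pi^C\in\F$, and
$\pi^C\subseteq\sigma^C$. In both cases $\sigma^C\in\F^\uparrow$.

A closed set containing one member of $\F$ contains all of $\F$, since breaks
are domination steps. It also contains each structure $\sigma\supseteq\pi$ with
$\pi\in\F$, because the coalitions of $\sigma\setminus\pi$ can be formed one at
a time by single agents.
\end{proof}

\begin{lemma}\label{maximal}
The map $\F\mapsto\F^\uparrow$ is a bijection from the maximal classes to the
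absorbing sets.
\end{lemma}

\begin{proof}
The map is injective because $\F^\uparrow$ determines $\F$. Every non-empty
closed set contains a class, and hence some closed set $\F^\uparrow$ by
Lemma~\ref{closed}. So the absorbing sets are exactly the minimal ones among
the sets $\F^\uparrow$. It remains to show, for classes $\F$ and $\G$, that
$\G^\uparrow\subsetneq\F^\uparrow$ if and only if some member of $\G$ properly
contains a member of $\F$.

\noindent$(\Longrightarrow)$ Each member of $\G$ contains a member of $\F$.
The containment is proper because distinct classes are disjoint.

\noindent$(\Longleftarrow)$ Let $\pi\subsetneq\sigma$ with $\pi\in\F$ and
$\sigma\in\G$. The closed set $\F^\uparrow$ contains $\sigma$, so it contains
$\G^\uparrow$ by Lemma~\ref{closed}. Moreover $\pi\notin\G^\uparrow$, since
$\pi$ is smaller than every member of $\G$.
\end{proof}

\begin{lemma}\label{split}
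Assigning to each self-protecting collection its set of bases is a bijection
from self-protecting collections to classes.
\end{lemma}

\begin{proof}
Suppose that $\B_1,\dots,\B_L\subseteq\K$ involve pairwise disjoint sets of
agents, and that $\pi=\pi_1\cup\dots\cup\pi_L$ is a structure with
$\pi_\ell\subseteq\B_\ell$. A coalition of $\B_\ell$ meets no coalition of the
other sets, so:
\begin{itemize}
\item[$(*)$] $C\in\B_\ell$ breaks $\pi$ if and only if it breaks $\pi_\ell$,
and this break replaces $\pi_\ell$ by $\pi_\ell^C$ and leaves the other parts
unchanged.
\end{itemize}

\noindent\textbf{1. From collections to classes.} Let
$\R=\{\F_1,\dots,\F_L\}$ be self-protecting, with supports $\B_1,\dots,\B_L$.
If $C$ breaks a base $\pi_1\cup\dots\cup\pi_L$, then it breaks some $\pi_\ell$
and is impeded by no $\pi_k$. Hence no component impedes $C$, and
self-protection gives $C\in\B_\ell$. By $(*)$, the breaks of bases are
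therefore exactly the breaks within single components. They keep bases among
bases, and lead from any base to any other, one component at a time. So the
bases form a class. This class determines $\R$: the $\B_\ell$ are the maximal
connected subsets of its support, and $\F_\ell$ consists of the intersections
of its members with $\B_\ell$.

\medskip
\noindent\textbf{2. From classes to collections.} Let $\F$ be a class, and let
$\B_1,\dots,\B_L$ be the maximal connected subsets of its support, with $L=0$
if $\F=\{\emptyset\}$. They involve pairwise disjoint sets of agents. Put
$\F_\ell=\{\pi\cap\B_\ell:\pi\in\F\}$.

A coalition $C$ that breaks $\pi\in\F$ belongs to $\pi^C\in\F$, and so lies in
the support of $\F$. By $(*)$, a sequence of breaks in $\F$ thus restricts to a
sequence of breaks in $\B_\ell$ between members of $\F_\ell$. Conversely, a
sequence of breaks in $\B_\ell$ starting at $\pi\cap\B_\ell$ can be performed
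from $\pi$, without changing the other parts. Hence each $\F_\ell$ is a
component. Changing one part at a time, we see that $\F$ consists of all
unions $\pi_1\cup\dots\cup\pi_L$ with $\pi_\ell\in\F_\ell$.

Finally, suppose that $C\notin\B_\ell$ breaks some $\pi_\ell\in\F_\ell$ and
that no component impedes $C$. As $C$ meets a coalition of $\B_\ell$, it
belongs to no other $\B_k$, so it lies outside the support of $\F$. For each
$k\neq\ell$, choose $\pi_k\in\F_k$ that does not impede $C$. Then $C$ breaks
$\pi_1\cup\dots\cup\pi_L\in\F$, so it lies in the support of $\F$, a
contradiction. Thus $\{\F_1,\dots,\F_L\}$ is self-protecting, and $\F$ is its
set of bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under the bijection of Lemma~\ref{split}, Definition~\ref{mrf}\,(ii) says
exactly that the class $\F$ of bases of $\R$ is maximal. Since
$\A(\R)=\F^\uparrow$, Lemma~\ref{maximal} gives the required bijection. The
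bases are the members of $\F^\uparrow$ of least size.
\end{proof}

\end{document}
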